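\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\De}{\Delta}
\newcommand{\vp}{\varpi}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\oc}{\overline{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\btc}{\widetilde{\mathbf{c}}}
\newcommand{\bcm}{\mathbf{c}^{-}}
\newcommand{\oi}{\bar{\imath}}
\newcommand{\oj}{\bar{\jmath}}

\begin{document}

\title{\bf A short proof of the cluster structure on schemes of bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Francone and Leclerc proved that the coordinate ring of the scheme of $(G,c)$-bands is the infinite rank cluster algebra of Geiss, Hernandez and Leclerc. We give a short direct proof. A double reduced word, prolonged periodically on both sides, yields a seed for each component of a band, and a single bi-infinite word can serve for two consecutive components. The seeds so obtained contain generators of the ring and have no variable in common, which implies the theorem. Neither the cluster structure on $G$ nor the Starfish lemma is used. We also recover the cluster structures on the subalgebras of $U$-invariants and of $G$-invariants.
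\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Cluster algebras occur both as coordinate rings in Lie theory and as Grothendieck rings of categories of representations, and much is gained when the same algebra plays both roles. In their study of shifted quantum affine algebras, Geiss, Hernandez and Leclerc \cite{GHL} attached a cluster algebra $\cA$ of infinite rank to each Dynkin diagram of type $A$, $D$, $E$. Its geometric counterpart was found by Francone and Leclerc \cite{FL}.

Let $K$ be an algebraically closed field of characteristic $0$, and $G$ a simple, simply-connected, simply-laced group over $K$. Let $U$ and $U^-$ be the unipotent radicals of two opposite Borel subgroups. Fix a Coxeter element $c$ of the Weyl group $W$, with standard lift $\oc\in G$, and put
\[
Z:=(U\cap c\,U^-c^{-1})\,\oc,\qquad \tc:=w_0c^{-1}w_0 ,
\]
where $w_0$ is the longest element of $W$.

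\begin{Def}[\cite{FL}]
The scheme of bands $B(G,c)$ is the closed subscheme of $G^{\Z}$ formed by the sequences $(g(s))_{s\in\Z}$ with $g(s)g(s+1)^{-1}\in Z$ for all $s$. Its coordinate ring is denoted by $R=R(G,c)$.
\end{Def}

For $f\in K[G]$, we write $f^{(s)}\in R$ for the function $f(g(s))$. This applies in particular to the generalized minors $\De_{u\vp_i,v\vp_i}$. The algebra $\cA$ has an initial seed with a quiver $\Gamma_{\tc}$ depending on $\tc$, and the main theorem of \cite{FL} reads as follows.

\begin{Thm}[Francone--Leclerc]\label{ThmA}
The algebras $K\otimes\cA$ and $R$ are isomorphic, by a map sending each variable of the seed with quiver $\Gamma_{\tc}$ to a function $\De^{(s)}_{c^k\vp_i,\,\tc^{\,l}\vp_i}$. Moreover $K\otimes \cA$ coincides with its upper cluster algebra.
\end{Thm}

The quiver and the values of $k,l,s$ are given in \S\ref{sec-statement}. Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW} have since used this theorem to identify $\cA$ with a Grothendieck ring, as conjectured by Hernandez and Zhang.

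The proof in \cite{FL} passes to finite bands and to seeds with frozen variables. One inclusion comes from Oya's theorem \cite{O} that $K[G]$ is a cluster algebra, which builds on \cite{BFZ,GLS,SW}. The other comes from the Starfish lemma, and requires the regularity of every one-step mutation of the initial seed. These mutations are in general not minors. They are treated by a comparison with two further seeds of \cite{BFZ} and, in an exceptional case, by a cubic determinantal identity. The equality with the upper cluster algebra needs in addition a rank computation and results of Qin \cite{Q}.

Our proof works in $R$ throughout, and performs only mutations that exchange a minor for a minor. With each $s\in\Z$ and each double reduced word $\bw$ for $(w_0,w_0)$ we associate a seed $\Sigma(s,\bw)$, read off from the bi-infinite word
\[
\cdots\btc\;\btc\;\bw\;\bcm\,\bcm\cdots,
\]
where $\btc$ and $\bcm$ are reduced words for $\tc$ and $c^{-1}$. Changing $\bw$ amounts to mutating. The theorem then follows from two observations.
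\begin{enumerate}
\item Passing from $s$ to $s+1$ requires no mutation. For a suitable word $\bmm$, the double words $\bmm\,\bcm$ and $\btc\,\bmm$ have the same prolongation, and $\Sigma(s,\bmm\,\bcm)=\Sigma(s+1,\btc\,\bmm)$. So all minors of all $g(s)$ are cluster variables, and $R$ lies in the cluster algebra.
\item No variable belongs to all the seeds $\Sigma(s,\bw)$. So no prime of the factorial ring $R$ can occur in the denominator of an element of the upper cluster algebra.
\end{enumerate}
The second observation fails for finite bands, because of the frozen variables. It is what makes the one-step mutations unnecessary.

Several ingredients are due to others. Seeds of double words and their behaviour under elementary moves come from \cite{BFZ,FG,SW}, and their relation with $\cA$ was pointed out in \cite[\S10]{GHL} and \cite{Q}. That minors generate $K[G]$ was shown in \cite{IOS,O}; see \cite{DD} for a proof covering all types. The argument on denominators adapts \cite{GLS}, and the two opposite double words in \S\ref{sec-proof} are those of \cite{O}. The gluing formula and the dimension count are taken from \cite{FL}. We prove everything that we need from this list. What we quote without proof is the Laurent phenomenon, two identities of Fomin and Zelevinsky, the factoriality of $K[G]$, and standard facts on reduced words and representations.

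The group $G$ acts on $B(G,c)$ by multiplying all the $g(s)$ on the right. The other main result of \cite{FL} concerns invariants for this action.

\begin{Thm}[Francone--Leclerc]\label{ThmB}
\begin{itemize}
\item[(i)] $R^U$ is an upper cluster algebra, with an initial cluster formed by all the functions $\De^{(s)}_{\vp_i,\vp_i}$.
\item[(ii)] $R^G$ is a cluster algebra, with initial clusters formed by some of the functions $\theta^{(s)}_{i,k}:=\De_{\vp_i,\vp_i}\big(g(s)g(s+k)^{-1}\big)$.
\end{itemize}
\end{Thm}

We deduce (i) from Theorem~\ref{ThmA} by comparing transcendence degrees. This avoids the long mutation sequence and the cluster structure on $G/U$ used in \cite[\S6]{FL}. For (ii), included for completeness, we essentially follow \cite[\S7]{FL}.

Section~\ref{sec-setup} contains notation and two general lemmas. Section~\ref{sec-SL2} illustrates the method for $SL(2)$, and Section~\ref{sec-bands} gives the two properties of bands that we use. Theorem~\ref{ThmA} is proved in Section~\ref{sec-cluster}, and Theorem~\ref{ThmB} in Sections~\ref{sec-U} and~\ref{sec-G}.

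\section{Setup}\label{sec-setup}

\subsection{Algebraic groups}

Let $T$ be the intersection of the two Borel subgroups, and $I$ the vertex set of the Dynkin diagram. We write $i\sim j$ for adjacent vertices, and put $n=|I|$ and $N=\ell(w_0)$, so that $\dim G=2N+n$. The ring $K[G]$ is factorial since $G$ is simply-connected \cite{P}.

The simple reflection $s_i$ is lifted to $\overline{s_i}=\exp(-e_i)\exp(f_i)\exp(-e_i)$, and $w\in W$ is lifted to $\overline{w}$ by means of any reduced word. The function $\De_{\vp_i,\vp_i}$ is the diagonal matrix coefficient of a highest weight vector in the fundamental representation $V(\vp_i)$. It is invariant under $U^-$ on the left and $U$ on the right. The \emph{minors} are the functions
\[
\De_i(u,v)=\De_{u\vp_i,v\vp_i}:\ g\mapsto \De_{\vp_i,\vp_i}(\overline{u}^{\,-1}g\,\overline{v}),\qquad(u,v\in W,\ i\in I).
\]
A minor is nonzero, and depends only on the pair $(u\vp_i,v\vp_i)$, which is its weight under $T\times T$. We shall use the following identities \cite[Theorems 1.16 and 1.17]{FZ1}. If $\ell(us_i)>\ell(u)$ and $\ell(vs_i)>\ell(v)$, then
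\begin{equation}\label{eq-FZ1}
\De_i(u,v)\,\De_i(us_i,vs_i)=\De_i(us_i,v)\,\De_i(u,vs_i)+\prod_{j\sim i}\De_j(u,v).
\end{equation}
If $i\sim j$ and $\ell(vs_is_js_i)=\ell(v)+3$, then
\begin{equation}\label{eq-FZ2}
\De_i(u,vs_i)\,\De_j(u,vs_j)=\De_i(u,v)\,\De_j(u,vs_is_j)+\De_i(u,vs_js_i)\,\De_j(u,v).
\end{equation}
By transposition \cite[Proposition 2.7]{FZ1}, Eq.~(\ref{eq-FZ2}) also holds with the two arguments of every minor interchanged.

\begin{Lem}[\cite{IOS,O}]\label{lem-gen}
The minors generate the algebra $K[G]$.
\end{Lem}

\begin{proof}
Let $S$ be the subalgebra they generate. A faithful representation $V$ embeds $G$ as a closed subvariety of $SL(V)$, so it suffices that $S$ contain the matrix coefficients of one such $V$. Outside type $E_8$ take the sum of the minuscule representations. All their weights are extremal, so their matrix coefficients are linear combinations of minors.

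In type $E_8$ take the adjoint representation $\g$, which is fundamental. Let $\phi:\g\to K[G]\otimes\g$ be the Lie algebra homomorphism sending $y$ to $g\mapsto \mathrm{Ad}_g(y)$. For a root vector $e_\alpha$, the root components of $\phi(e_\alpha)$ are multiples of minors. Write $e_\alpha=[e_\beta,e_\gamma]$ with two other root vectors. The Cartan component of a bracket depends only on the root components of its two arguments. Hence $\phi(e_\alpha)=[\phi(e_\beta),\phi(e_\gamma)]$ lies in $S\otimes\g$. As root vectors generate $\g$, we get $\phi(\g)\subset S\otimes \g$.
\end{proof}

\subsection{Cluster algebras}

Our quivers are infinite and locally finite, with no loops, no $2$-cycles, and no frozen or isolated vertices. These properties are preserved by mutation. A quiver with vertices labelled by elements of a field containing $K$ is a \emph{seed} if the labels are algebraically independent over $K$. Isomorphic labelled quivers are identified.

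For a seed $\Sigma$, let $\cA(\Sigma)$ be the $K$-algebra generated by all clusters obtained by finitely many mutations. Let $\cU(\Sigma)$ be the intersection of the Laurent polynomial rings over $K$ in these clusters. (Both arise from their versions over $\Z$ by extension of scalars; for $\cU$ this follows from Gauss's lemma.) The Laurent phenomenon \cite{FZ2} states that $\cA(\Sigma)\subset\cU(\Sigma)$.

We encode a quiver by the formal sum $\Omega=\sum_{p\to q}p\wedge q$ over its arrows, the symbol $\wedge$ being bilinear and alternating. Let $A$ be the sum of the sources of the arrows into a vertex $x$, and $B$ the sum of the targets of the arrows out of $x$. The part of $\Omega$ involving $x$ is $(A-B)\wedge x$. Mutation at $x$, with new vertex $x'$, replaces this part by $(B-A)\wedge x'+A\wedge B$. Consequently, let $\Omega$ and $\Omega'$ be quivers on $V\sqcup\{x\}$ and $V\sqcup\{x'\}$ such that
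\begin{equation}\label{eq-mut}
\Omega-\Omega'=(A-B)\wedge(x+x')-A\wedge B,
\end{equation}
where $A$ and $B$ are sums of elements of $V$ with no common term. Then $\Omega'$ is the mutation of $\Omega$ at $x$, and the two monomials of the exchange relation are the products of the terms of $A$ and of $B$.

The next lemma is a variant of \cite[Theorems 1.3 and 1.4]{GLS}. We say that a nonempty family of clusters \emph{has no common variable} if no element is proportional to a variable of each of them. For instance, a cluster together with all its one-step mutations is such a family.

\begin{Lem}\label{lem-crit}
Let $S$ be a factorial subalgebra of $\cU(\Sigma)$ containing a family of clusters with no common variable. Then $S=\cU(\Sigma)$.
\end{Lem}

\begin{proof}
A Laurent monomial in a cluster lies in $\cU(\Sigma)$ only if its exponents are nonnegative. Indeed, mutating at a variable with negative exponent would put an exchange binomial in the denominator. Now let $x\in S$ be a cluster variable, and $x=f_1f_2$ with $f_1,f_2\in S$. The factors are units of the Laurent ring of a cluster containing $x$, hence scalar multiples of monomials. Their exponents are nonnegative, so one factor is a scalar. Thus any prime of $S$ dividing $x$ is proportional to $x$.

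An element of $\cU(\Sigma)$ belongs to the fraction field of $S$. Suppose that a prime $p$ divides its reduced denominator. For each cluster of the family, $p$ divides a monomial in this cluster, so it is proportional to one of its variables. This is excluded by hypothesis.
\end{proof}

\section{The case of $SL(2)$}\label{sec-SL2}

This section is only an illustration. For $G=SL(2)$ a band has the form
\[
g(s)=\begin{pmatrix}a_s&b_s\\ a_{s+1}&b_{s+1}\end{pmatrix},\qquad a_sb_{s+1}=a_{s+1}b_s+1 .
\]
Consider the seeds
\[
\Sigma_s:\qquad\cdots\leftarrow a_{s+2}\leftarrow a_{s+1}\leftarrow a_s\rightarrow b_s\leftarrow b_{s-1}\leftarrow b_{s-2}\leftarrow\cdots
\]
Mutation at $a_s$ turns $\Sigma_s$ into $\Sigma_{s+1}$, so the generators $a_t,b_t$ of $R$ are cluster variables. None of them lies in every $\Sigma_s$, and Lemma~\ref{lem-crit} gives $R=\cA(\Sigma_0)=\cU(\Sigma_0)$.

Writing $1$ for a left arrow and $\bar1$ for a right arrow, the quiver becomes the word $\cdots1\,1\,\bar1\,1\,1\cdots$. The three variables around the factor $1\bar1$ are entries of $g(s)$, while the three around the factor $\bar11$ are entries of $g(s-1)$. Thus one seed is shared by two consecutive components. Proposition~\ref{prop-transl} extends this to every $G$.

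\section{Bands}\label{sec-bands}

The variety $Z$ is an affine space of dimension $\ell(c)=n$. For $L\le M$, let $R_{L,M}$ be the subalgebra of $R$ generated by the $f^{(s)}$ with $f\in K[G]$ and $L\le s\le M$. Since $B(G,c)$ is closed in $G^\Z$, the ring $R$ is the union of the $R_{L,M}$.

\begin{Lem}\label{lem-R}
The ring $R$ is factorial, and each map $f\mapsto f^{(s)}$ is injective. We have $R_{L,M}\simeq K[G\times Z^{M-L}]$, and this algebra is generated by the minors of $g(L),\dots,g(M)$.
\end{Lem}

\begin{proof}
Put $z(t)=g(t)g(t+1)^{-1}$ and fix $s$. Over any $K$-algebra, a band is determined by $g(s)$ and the $z(t)$, and these can be chosen freely. Hence $B(G,c)\simeq G\times Z^{\Z}$, and $R$ is a polynomial ring over the factorial ring $K[G]$. The tuples $(g(L),\dots,g(M))$ and $(g(L),z(L),\dots,z(M-1))$ are regular functions of each other, which gives the description of $R_{L,M}$. The last assertion follows from Lemma~\ref{lem-gen}.
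\end{proof}

The following is a form of the gluing formulas of \cite[\S5.3]{FL}.

\begin{Lem}\label{lem-glue}
If $\ell(cu)=n+\ell(u)$, then $\De_i(cu,v)^{(s)}=\De_i(u,v)^{(s+1)}$ for all $i$, $v$, $s$.
\end{Lem}

\begin{proof}
Write $g(s)=y\,\oc\,g(s+1)$ with $y\in U\cap c\,U^-c^{-1}$. As the lengths add up, $\overline{cu}=\oc\,\overline{u}$, and every positive root made negative by $c^{-1}$ is made negative by $(cu)^{-1}$. So $\overline{cu}^{\,-1}y\,\overline{cu}\in U^-$, and $\overline{cu}^{\,-1}g(s)\in U^-\,\overline{u}^{\,-1}g(s+1)$.
\end{proof}

We give names to two families of minors:
\[
X_i^{(s)}:=\De^{(s)}_{w_0\vp_i,\vp_i},\qquad Y_i^{(s)}:=\De^{(s)}_{\vp_i,w_0\vp_i},\qquad(i\in I,\ s\in\Z).
\]

\section{Cluster structure}\label{sec-cluster}

\subsection{Statement of the theorem}\label{sec-statement}

Let $m_i$ be the least $k\ge0$ with $c^k\vp_i=w_0\vp_i$. Let $\Gamma$ be the quiver on $I\times\Z$ with \emph{vertical} arrows $(i,k)\to(i,k-1)$, and \emph{oblique} arrows
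\[
(i,k)\to(j,k)\to(i,k+1)\qquad\text{whenever $i\sim j$ and $s_i$ precedes $s_j$ in $\tc$.}
\]
The quiver $\Gamma_{\tc}$ of \cite[\S3]{GHL} is obtained by splitting each vertex $(i,k)$ with $0\le k<m_i$ into a red vertex and a green vertex, with an arrow from red to green. The red vertex keeps the outgoing vertical arrow and the incoming oblique arrows, and the green vertex keeps the others. By definition $\cA$ is the cluster algebra over $\Z$ with quiver $\Gamma_{\tc}$. Let $\Sigma$ be the quiver $\Gamma_{\tc}$ with the following labels:
\begin{equation}\label{eq-labels}
\begin{array}{llll}
X_i^{(-1-k)}&\text{at $(i,k)$, $k<0$,}\qquad&
\De^{(0)}_{c^{m_i-1-k}\vp_i,\ \tc^{\,k}\vp_i}&\text{at the red vertex $(i,k)$,}\\[2mm]
Y_i^{(m_i-1-k)}&\text{at $(i,k)$, $k\ge m_i$,}\qquad&
\De^{(0)}_{c^{m_i-1-k}\vp_i,\ \tc^{\,k+1}\vp_i}&\text{at the green vertex $(i,k)$.}
\end{array}
\end{equation}
Up to the numbering of the vertices, this is the labelled quiver of \cite[\S5.1]{FL}. Here is the precise form of Theorem~\ref{ThmA}.

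\begin{Thm}\label{thm-main}
$\Sigma$ is a seed, so that $K\otimes\cA\simeq\cA(\Sigma)$, and we have $R=\cA(\Sigma)=\cU(\Sigma)$.
\end{Thm}

\subsection{The labelled quivers $\Sigma(s,\bw)$}

Let $\bar I$ be a second copy of $I$. The letters $i$ and $\oi$ both have \emph{colour} $i$. A \emph{double word} is a shuffle of a reduced word for $w_0$ in the alphabet $I$ with a reduced word for $w_0$ in the alphabet $\bar I$. Fix reduced words $\btc$ and $\bcm$ for $\tc$ and $c^{-1}$ in the alphabet $I$; each contains every letter once. We prolong a double word $\bw$ to
\[
\widehat{\bw}:=\cdots\btc\;\btc\;\bw\;\bcm\,\bcm\cdots .
\]
A \emph{gap} is a position between two consecutive letters of $\widehat\bw$. The gaps of a finite factor include the two at its ends. An \emph{$i$-chamber} is the set of gaps between two successive letters of colour $i$. The chambers are the vertices of $\Sigma(s,\bw)$.

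\medskip\noindent\emph{Labels.}
Consider a gap of $\bw$. Let $a_1,\dots,a_k$ and $\bar b_1,\dots,\bar b_l$ be the unbarred and the barred letters of $\bw$ to its left, and attach to the gap the pair
\[
(u,v)=(w_0s_{a_1}\cdots s_{a_k},\ s_{b_1}\cdots s_{b_l}).
\]
We label the $i$-chamber containing this gap by $\De_i(u,v)^{(s)}$. This is well defined because $s_j\vp_i=\vp_i$ for $j\ne i$. From left to right $(u,v)$ goes from $(w_0,e)$ to $(e,w_0)$, each letter shortening $u$ or lengthening $v$. So the first and the last $i$-chambers meeting $\bw$ are labelled $X_i^{(s)}$ and $Y_i^{(s)}$. Moving away from $\bw$, we label the remaining $i$-chambers by $X_i^{(s+1)},X_i^{(s+2)},\dots$ on the left, and by $Y_i^{(s-1)},Y_i^{(s-2)},\dots$ on the right.

Any reduced word extends to one for $w_0$, so every pair $(u,v)$ occurs for some $\bw$. Hence \emph{every minor of $g(s)$ labels a chamber meeting $\bw$, for some double word $\bw$.}

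\medskip\noindent\emph{Arrows.}
A letter $a$ of colour $i$ has an $i$-chamber $p$ on its left and an $i$-chamber $q$ on its right. For each $j\sim i$ it lies inside one $j$-chamber; let $\nu$ be the sum of these. Following the amalgamation rule of \cite{FG}, we define the quiver by
\[
\Omega=\sum_{a\text{ in }\widehat\bw}\omega(a),\qquad
\omega(a)=\pm\Big(q\wedge p+\tfrac12(p-q)\wedge\nu\Big),
\]
with the sign $+$ for $a=i$ and $-$ for $a=\oi$.

To see that the coefficients are integers, let $p$ be an $i$-chamber and $p'$ a $j$-chamber, with $i\sim j$. The term $p\wedge p'$ appears only if $p$ and $p'$ overlap. It then receives $\pm\frac12$ from each of the letters $a$ and $b$ bounding the overlap on the left and on the right. Reading off the signs, we find that the arrows are as follows.
\begin{itemize}
\item[(Q1)] The two $i$-chambers separated by a letter $i$ (resp.\ $\oi$) are joined by an arrow pointing to the left (resp.\ to the right).
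\item[(Q2)] There is an arrow $p\to p'$ exactly when $a\in\{j,\oi\}$ and $b\in\{i,\oj\}$.
\end{itemize}

\subsection{Change of the double word}

Any two double words are connected by the following moves:
\begin{itemize}
\item[(a)] interchange two adjacent letters of distinct colours $i$ and $j$, provided that $i\not\sim j$ or that exactly one of the two letters is barred;
\item[(b)] $i\,\oi\leftrightarrow\oi\,i$;
\item[(c)] $iji\leftrightarrow jij$ or $\oi\oj\oi\leftrightarrow\oj\oi\oj$, for $i\sim j$.
\end{itemize}
Indeed (a) and (b) allow us to push all barred letters to the right, and any two reduced words for $w_0$ are connected by commutations and braid moves.

\begin{Prop}\label{prop-moves}
A move {\rm(a)} does not change $\Sigma(s,\bw)$. A move {\rm(b)} or {\rm(c)} mutates the quiver at one vertex. It changes only the label of this vertex, and the old and new labels satisfy the exchange relation.
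\end{Prop}

\begin{proof}
A move affects the pairs $(u,v)$ only at the interior gaps of the modified factor, and the terms $\omega(a)$ only for its letters. Let $p,q$ be the $i$-chambers at the left and right ends of the factor, and $p',q'$ the $j$-chambers. Write $\Omega$ and $\Omega'$ for the quivers before and after the move.

(a) All labels are unchanged. If $i\not\sim j$, so are all the $\omega(a)$. If $i\sim j$ and $i\,\oj$ becomes $\oj\,i$, then $\omega(i)$ increases by $\frac12(p-q)\wedge(q'-p')$, and $\omega(\oj)$ decreases by the same amount.

In the other cases the factor encloses a single chamber $x$, which is replaced by a chamber $x'$. All other chambers keep their labels.

(b) The factor $i\,\oi$ contributes
\[
x\wedge p+\tfrac12(p-x)\wedge\nu-q\wedge x-\tfrac12(x-q)\wedge\nu
=(\nu-p-q)\wedge x+\tfrac12(p+q)\wedge\nu .
\]
The factor $\oi\,i$ contributes the opposite, with $x'$ in place of $x$. So (\ref{eq-mut}) holds with $A=\nu$ and $B=p+q$. The exchange relation is (\ref{eq-FZ1}).

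(c) The terms involving chambers of colours other than $i,j$ are the same for $iji$ and $jij$. The remaining contribution of $iji$ is
\begin{align*}
&x\wedge p+\tfrac12(p-x)\wedge p'\ +\ q'\wedge p'+\tfrac12(p'-q')\wedge x\ +\ q\wedge x+\tfrac12(x-q)\wedge q'\\
&\qquad=(q+p'-p-q')\wedge x+q'\wedge p'+\tfrac12(p\wedge p'-q\wedge q').
\end{align*}
That of $jij$ is obtained by interchanging primed and unprimed symbols. Subtracting, we get (\ref{eq-mut}) with $A=q+p'$ and $B=p+q'$. For barred letters all signs change, which interchanges $A$ and $B$. In terms of labels, the exchange relation is $xx'=pq'+qp'$. This is (\ref{eq-FZ2}) for barred letters, and its transpose for unbarred letters.
\end{proof}

\subsection{Translation invariance}

Let $\bmm$ be a reduced word for $w_0c$ in the alphabet $I$, followed by a reduced word for $w_0$ in the alphabet $\bar I$. We have $\ell(w_0c)=N-n$ and $(w_0c)\,c^{-1}=w_0=\tc\,(w_0c)$. Hence $\bmm\,\bcm$ and $\btc\,\bmm$ are both double words.

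\begin{Prop}\label{prop-transl}
For every $s\in\Z$ we have $\Sigma(s,\bmm\,\bcm)=\Sigma(s+1,\btc\,\bmm)$.
\end{Prop}

\begin{proof}
Both double words have the prolongation $\cdots\btc\,\btc\,\bmm\,\bcm\bcm\cdots$, so the quivers are equal. Take a gap of $\bmm$, and let $w$ be the product of the unbarred letters of $\bmm$ to its left. The pairs attached to this gap by the two double words are $(cu,v)$ and $(u,v)$, where $cu=w_0w$ and $u=w_0\tc w$. These two elements have lengths $N-\ell(w)$ and $N-n-\ell(w)$. By Lemma~\ref{lem-glue}, the labels agree on all chambers meeting $\bmm$. In both labellings, the other $i$-chambers carry $X_i^{(s+1)},X_i^{(s+2)},\dots$ on the left and $Y_i^{(s)},Y_i^{(s-1)},\dots$ on the right.
\end{proof}

\subsection{Well-definedness of the initial seed}

\begin{Prop}\label{prop-seeds}
The $\Sigma(s,\bw)$ are seeds, and they are all mutation equivalent.
\end{Prop}

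\begin{proof}
By Propositions~\ref{prop-moves} and~\ref{prop-transl}, only algebraic independence needs a proof. Fix $L\le M$. For $L\le s\le M$, discard from $\Sigma(s,\bw)$ the chambers on the left labelled $X_i^{(t)}$ with $t>M$, and those on the right labelled $Y_i^{(t)}$ with $t<L$. There remain the $2N+n$ chambers meeting $\bw$, and $n(M-L)$ others. Let $F$ be the field generated by their labels.

All labels are nonzero, and the exchange relations of Proposition~\ref{prop-moves} involve only chambers meeting $\bw$. So the two propositions show that $F$ depends neither on $\bw$ nor on $s\in[L,M]$. It therefore contains all minors of $g(L),\dots,g(M)$, hence $R_{L,M}$. By Lemma~\ref{lem-R}, the transcendence degree of $R_{L,M}$ is $2N+n+n(M-L)$. Thus the remaining labels are algebraically independent. Since $L$ and $M$ are arbitrary, we are done.
\end{proof}

To recognize $\Sigma$ among these seeds, we recall the notion of an adapted word. A Coxeter element $d$ orients the Dynkin diagram, with $i\to j$ when $s_i$ precedes $s_j$. If $j$ is a source, then $d$ has a reduced word beginning with $j$. Hence $d\vp_j=s_j\vp_j$, and reversing the arrows at $j$ gives the orientation of $s_jds_j$. By \cite[Proposition 4.12]{L} there is a reduced word $\bj=j_1\cdots j_N$ for $w_0$ \emph{adapted} to $\tc$: each $j_l$ is a source of the orientation obtained from that of $\tc$ by reversing the arrows at $j_1,\dots,j_{l-1}$ in turn.

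Put $v_l=s_{j_1}\cdots s_{j_l}$. After $l$ steps the orientation is that of $v_l^{-1}\tc\,v_l$, which equals $c^{-1}$ for $l=N$. So in the word $\cdots\btc\,\btc\,\bj\,\bcm\bcm\cdots$ every letter is a source when it is read. It follows that \emph{any two letters $i\sim j$ alternate in this word}. We also get $v_l\vp_{j_l}=\tc\,v_{l-1}\vp_{j_l}$. Thus $v_l\vp_i=\tc^{\,k}\vp_i$, where $k$ is the number of occurrences of $i$ in $j_1\cdots j_l$. Since $\bj$ is reduced, these weights decrease strictly with $k$, down to $w_0\vp_i$. As $w_0\tc^{\,k}\vp_i=c^{-k}w_0\vp_i$, the letter $i$ occurs exactly $m_i$ times in $\bj$, and
\begin{equation}\label{eq-weights}
v_l\vp_i=\tc^{\,k}\vp_i,\qquad w_0v_l\vp_i=c^{m_i-k}\vp_i .
\end{equation}

\begin{Prop}\label{prop-initial}
We have $\Sigma=\Sigma(0,\bw)$ for $\bw=j_1\oj_1\,j_2\oj_2\cdots j_N\oj_N$.
\end{Prop}

\begin{proof}
Number the unbarred letters $i$ of $\widehat\bw$ by $\Z$ from left to right, the first one in $\bw$ having number $0$. Let $(i,k)$ be the set of gaps between those numbered $k$ and $k+1$. This is a chamber unless $0\le k<m_i$. In that case a letter $\oi$ cuts it into two chambers, and we call the left one red and the right one green. By (\ref{eq-weights}), the labels are those of (\ref{eq-labels}).

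Rule (Q1) gives the vertical arrows of $\Gamma_{\tc}$ and the arrows from red to green. Now let $i\sim j$, and keep only the letters of these two colours. By alternation, $\oi$ is always followed by $j$, and $j$ is always followed by $\oj$ or $i$. So by (Q2) there is exactly one arrow from an $i$-chamber to a $j$-chamber for each unbarred letter $j$. It goes from the $i$-chamber around this letter, which is never red, to the $j$-chamber on its right, which is never green. These are the oblique arrows of $\Gamma_{\tc}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

By Propositions~\ref{prop-seeds} and~\ref{prop-initial}, $\Sigma$ is a seed, mutation equivalent to every $\Sigma(s,\bw)$. So all minors of all $g(s)$ are cluster variables, and Lemma~\ref{lem-R} gives
\[
R\subset\cA(\Sigma)\subset\cU(\Sigma).
\]
The ring $R$ is factorial and contains the clusters of the $\Sigma(s,\bw)$. By Lemma~\ref{lem-crit}, it remains to see that these have no common variable.

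Suppose that $p$ is proportional to a variable of each $\Sigma(s,\bw)$. Fix $s$ and put
\[
E_s=\{X_i^{(t)}\mid i\in I,\ t\ge s\}\cup\{Y_i^{(t)}\mid i\in I,\ t\le s\}.
\]
The variables of $\Sigma(s,\bw)$ outside $E_s$ are minors $\De^{(s)}_{\gamma,\delta}$. If all the unbarred letters of $\bw$ come first, each of them has $\gamma$ or $\delta$ dominant. If all the barred letters come first, each of them has $\gamma$ or $\delta$ antidominant. Proportional minors of $g(s)$ have the same weights, and the only minors with both properties are $X_i^{(s)}$ and $Y_i^{(s)}$. Hence $p$ is proportional to an element of $E_s$, for every $s$.

Now the functions $X_i^{(t)},Y_i^{(t)}$ $(i\in I,\ t\in\Z)$ are pairwise non-proportional. Indeed any two $X$'s lie in a common cluster, and so do any two $Y$'s, while an $X$ and a $Y$ have different weights for the right action of $T$. Finally $X_i^{(t)}\notin E_{t+1}$ and $Y_i^{(t)}\notin E_{t-1}$. So $p$ does not exist.\qed

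\section{$U$-invariants}\label{sec-U}

We first record that
\begin{equation}\label{eq-glue}
\De^{(s)}_{c^k\vp_i,\vp_i}=\De^{(s+1)}_{c^{k-1}\vp_i,\vp_i},\qquad(1\le k\le m_i).
\end{equation}
By alternation, the last occurrence of a letter in $\bj$ commutes with every later letter that is not itself a last occurrence. So we may assume that the $n$ last occurrences stand at the end of $\bj$. By alternation in $\bj\,\bcm$, they then spell $c^{-1}$. For $l\le N-n$, the reduced expression $w_0v_l=s_{j_N}\cdots s_{j_{l+1}}$ thus begins with $c$, and (\ref{eq-glue}) follows from Lemma~\ref{lem-glue} and (\ref{eq-weights}).

Let $\Xi$ be the quiver $\Gamma$ with the label $X_i^{(-1-k)}$ at $(i,k)$, for all $k\in\Z$. By (\ref{eq-glue}) we have $X_i^{(s)}=\De^{(s+m_i)}_{\vp_i,\vp_i}$, so the labels are the functions of Theorem~\ref{ThmB}(i).

\begin{Thm}
$\Xi$ is a seed, and $R^U=\cU(\Xi)$.
\end{Thm}

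\begin{proof}
For $s\ll0$, the seed $\Sigma(s,\bw)$ agrees with $\Xi$ around any given finite set of vertices. Hence $\Xi$ is a seed, and every finite subset of a cluster of $\cA(\Xi)$ is contained in a cluster of $\cA(\Sigma)=R$. In particular the cluster variables of $\cA(\Xi)$ lie in $R$. Being rational functions of the $U$-invariant $X_i^{(t)}$, they lie in $R^U$.

Let $f\in R^U$, say $f\in R_{L,M}^U\simeq K[G]^U\otimes K[Z^{M-L}]$. Since $\dim G/U=N+n$, this algebra has transcendence degree at most $N+n+n(M-L)$. By (\ref{eq-glue}) it contains the $X_i^{(t)}$ with $L-m_i\le t\le M$, and there are exactly that many of them because $\sum_i m_i=N$. So $f$ is algebraic over the field generated by $\Xi$. Given any cluster of $\cA(\Xi)$, it follows that $f$ is algebraic over $K(C)$ for a finite subset $C$ of this cluster. By Theorem~\ref{thm-main}, $f$ is a Laurent polynomial in a cluster of $R$ containing $C$. Being algebraic over $K(C)$, it involves no variable outside $C$. This proves $R^U\subset\cU(\Xi)$.

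The ring $K[G]^U$ is factorial, because $K[G]$ is factorial and $U$ is connected without nontrivial characters \cite[Theorem 3.17]{PV}. So is $R^U$, a polynomial ring over $K[G]^U$. We conclude by Lemma~\ref{lem-crit}, applied to $\Xi$ and its one-step mutations.
\end{proof}

\section{$G$-invariants}\label{sec-G}

\subsection{Functional relations}

Write $c=s_{i_1}\cdots s_{i_n}$. The products $\exp(t_1e_{i_1})\overline{s_{i_1}}\cdots\exp(t_ne_{i_n})\overline{s_{i_n}}$ identify $Z$ with the affine space with coordinates $t_1,\dots,t_n$. For $h\in G$ we have
\[
\De_{\vp_i,\vp_i}(h\exp(te_j)\overline{s_j})=
\begin{cases}\De_{\vp_i,\vp_i}(h)&\text{if }j\ne i,\\
t\,\De_{\vp_i,\vp_i}(h)+\De_{\vp_i,\vp_i}(h\overline{s_i})&\text{if }j=i.\end{cases}
\]
By induction on the number of factors, the $\theta^{(s)}_{i,k}$ are therefore nonzero. Moreover the restriction of $\De_{\vp_{i_l},\vp_{i_l}}$ to $Z$ lies in $t_l+K[t_1,\dots,t_{l-1}]$. So $R^G=K[Z^\Z]$ is the polynomial ring in the $\theta^{(s)}_{i,1}$.

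Choose integers $\xi_i$ with $\xi_j=\xi_i-1$ whenever $i\sim j$ and $s_i$ precedes $s_j$ in $c$. For $k\ge0$ put $\tau_{i,k}(2s+k-\xi_i):=\theta^{(s)}_{i,k}$, so that $\tau_{i,0}=1$. As in \cite[\S7.1]{FL}, we have
\begin{equation}\label{eq-T}
\tau_{i,k}(r-1)\,\tau_{i,k}(r+1)=\tau_{i,k-1}(r)\,\tau_{i,k+1}(r)+\prod_{j\sim i}\tau_{j,k}(r)
\end{equation}
for $k\ge1$ and $r=2s+k-\xi_i+1$. To see this, let $h=g(s)g(s+k+1)^{-1}\oc^{\,-1}$. Since $Z\subset U\oc\cap\oc\,U^-$,
\[
\De_{c^\varepsilon\vp_j,\,c^\eta\vp_j}(h)=\De_{\vp_j,\vp_j}\big(g(s+\varepsilon)\,g(s+k+\eta)^{-1}\big),\qquad(\varepsilon,\eta\in\{0,1\},\ j\in I).
\]
Now evaluate (\ref{eq-FZ1}) at $h$, taking for $u=v$ the product of the reflections preceding $s_i$ in $c$.

\subsection{Cluster structure}

Fix $r\in\Z$, and call $(i,k)\in I\times\Z_{>0}$ \emph{low} if $k-\xi_i\equiv r \pmod 2$. Label the low vertices by $\tau_{i,k}(r)$ and the others by $\tau_{i,k}(r+1)$. For each low vertex $(i,k)$, draw arrows $(j,k)\to(i,k)$ for $j\sim i$, and $(i,k)\to(i,k')$ for $k'=k\pm1>0$. Call the result $\Theta_r$. The initial seeds of \cite[\S7.2]{FL} are of this form.

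\begin{Thm}
$\Theta_r$ is a seed, and $R^G=\cA(\Theta_r)=\cU(\Theta_r)$.
\end{Thm}

\begin{proof}
By (\ref{eq-T}) and induction, the field generated by the $nM$ labels with $k\le M$ contains all $\tau_{i,k}(r')$ with $k\le M$ and $r-(M-k)\le r'\le r+1+(M-k)$. For $k=1$ these are $nM$ of the independent generators $\theta^{(s)}_{i,1}$. So $\Theta_r$ is a seed.

Every exchange relation of $\Theta_r$ is an instance of (\ref{eq-T}). The low vertices are pairwise non-adjacent, and mutating at all of them gives $\Theta_{r+1}$. Indeed all arrows are reversed, and the arrow $(j,k)\to(i,k')$ created at $(i,k)$ cancels the opposite arrow created at $(j,k')$. As the quivers are locally finite, each variable of each $\Theta_{r'}$ is reached from $\Theta_r$ by finitely many of these mutations. So all $\theta^{(s)}_{i,1}$ are cluster variables, and $R^G\subset\cA(\Theta_r)$. The factorial ring $R^G$ contains the cluster of $\Theta_r$ and its one-step mutations, and Lemma~\ref{lem-crit} applies.
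\end{proof}

\begin{thebibliography}{KLLPW}
\small
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[DD]{DD} J. Desmet, A. Dey, \emph{A note on generators of coordinate rings}, arXiv:2611.39764.

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Cluster $\mathcal X$-varieties, amalgamation, and Poisson--Lie groups}, in: Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 27--68.

\bibitem[FZ1]{FZ1} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem[FZ2]{FZ2} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FL]{FL} L. Francone, B. Leclerc, \emph{Cluster structures on schemes of bands}, arXiv:2504.14012.

\bibitem[GHL]{GHL} C. Geiss, D. Hernandez, B. Leclerc, \emph{Representations of shifted quantum affine algebras and cluster algebras I. The simply-laced case}, arXiv:2401.04616.

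\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013), 249--274.

\bibitem[IOS]{IOS} T. Ishibashi, H. Oya, L. Shen, \emph{$\mathcal A=\mathcal U$ for cluster algebras from moduli spaces of $G$-local systems}, Adv. Math. 431 (2023).

\bibitem[KLLPW]{KLLPW} J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet, A. Weekes, \emph{Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.

\bibitem[L]{L} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990), 447--498.

\bibitem[O]{O} H. Oya, \emph{A note on a cluster structure of the coordinate ring of a simple algebraic group}, arXiv:2504.09011.

\bibitem[P]{P} V. L. Popov, \emph{Picard groups of homogeneous spaces of linear algebraic groups and one-dimensional homogeneous vector bundles}, Math. USSR Izv. 8 (1974), 301--327.

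\bibitem[PV]{PV} V. L. Popov, E. B. Vinberg, \emph{Invariant theory}, in: Algebraic geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem[Q]{Q} F. Qin, \emph{Based cluster algebras of infinite rank}, arXiv:2409.02881.

\bibitem[SW]{SW} L. Shen, D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).
\end{thebibliography}

\end{document}
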